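\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{qst}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\numberwithin{equation}{section}

\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\Eq}{\operatorname{Eq}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\bairesp}{\omega^\omega}
\newcommand{\uphar}{\upharpoonright}
\newcommand{\sgm}{\boldsymbol{\Sigma}^1_2}

\newenvironment{claimproof}[1]{
	\renewcommand{\qedsymbol}{{\tiny Claim #1} \(\square\)}
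	\begin{proof}[Proof of Claim #1]}{\end{proof}}

\title{Short Proofs on Ultrafilter Maximality and Productivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of He, Luo and Zhang that, for a Ramsey ultrafilter $\U$ and $1\leq\alpha<\omega_1$, there is no infinite analytic $(\U^\alpha)^*\times\emptyset$-MAD family, and hence no analytic $(\U^\alpha)^*$-MED family. The proof uses no partition theorem for analytic sets. The same argument gives their theorem that no analytic $\Fin$-MED family is finite-section productive.

We also give short constructions of their Borel productive families, and of their coanalytic $\U^*$-MED family in $L$.
\end{abstract}

\maketitle

\section{Introduction}

An infinite maximal almost disjoint family cannot be analytic \cite{mathias}, whereas a maximal eventually different family can be Borel \cite{HS}. He, Luo and Zhang \cite{HLZ} showed that the obstruction comes back for functions when agreement is measured by a suitable ultrafilter. Their theorem, which is our main subject, states that if $\U$ is Ramsey and $1\leq\alpha<\omega_1$, then there is no infinite analytic $(\U^\alpha)^*\times\emptyset$-MAD family \cite[Theorem~5.11]{HLZ}. In particular, the ultrapower of $\omega$ by $\U^\alpha$ has no analytic set of representatives. They also showed that no analytic eventually different family is $\U^*$-maximal for any non-principal $\U$, or equivalently, is finite-section productive \cite[Theorem~4.28]{HLZ}.

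These two results have separate proofs in \cite{HLZ}. The first rests on Mathias's theorem that analytic sets are completely $\U$-Ramsey. The second shows that the ultrafilter is a $P$-point and then applies Taylor's partition theorem for analytic sets \cite{blass}. Each proof goes on to refute both sides of the resulting dichotomy.

We obtain both results (Theorems \ref{thm:main} and \ref{thm:fsp}) from one direct argument. The ultrafilter $\U^2$ determines a $\sigma$-ideal on $\bairesp$, and any two sets outside this ideal can be shrunk, staying outside it, so that all their members share a new value. Repeating this step produces two members of the given family with a large intersection. The only fact about analytic sets that we use is that the nonempty ones are continuous images of $\bairesp$.

Following a tree representation through sets that are positive for a $\sigma$-ideal is a classical method. The closest instances are Todorcevic's tree dichotomy for analytic gaps \cite{todorcevic} and Miller's dichotomy for Hechler and Laver trees \cite{miller}. Building two branches with infinite intersection is a step in T\"ornquist's proof that infinite MAD families are not analytic \cite{tornquist}. From \cite{HLZ} we keep the sets $\overline{H}^\alpha$ and the idea of mixing countably many members of the family along the first coordinate; related devices appear in \cite{raghavan,ST}. What we add is the choice of the $\sigma$-ideal and its use in place of the partition theorems.

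We also shorten the two existence results that accompany these theorems. The coanalytic $\U^*$-MED family in $L$ \cite[Theorem~5.18]{HLZ} is obtained by uniformization, without a coanalytic transfinite recursion (Theorem \ref{thm:L}). The Borel productive families \cite[Theorem~4.18 and Remark~4.20]{HLZ} are obtained by inserting the functions to be caught into a countable list of codes (Theorem \ref{thm:borel}). No result of \cite{HLZ} is assumed. We do not revisit its Van Douwen reduction or its Stone-space characterizations, whose proofs are already short.

\section{Preliminaries}

\subsection{Notations}

We follow the notation of \cite{HLZ}. Let $D$ be a countable set and $\J$ a proper ideal on $D$, with positive sets $\J^+$. For $f,g\in\omega^D$, put $\Eq(f,g)=\{s\in D:f(s)=g(s)\}$. A family $\E\subseteq\omega^D$ is \textbf{$\J$-e.d.} if $\Eq(f,g)\in\J$ for all distinct $f,g\in\E$. It is \textbf{$\J$-MED} if moreover every $h\in\omega^D$ has $\Eq(h,f)\in\J^+$ for some $f\in\E$.

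Let $\W$ be an ultrafilter on $D$, with dual ideal $\W^*$, and write $\dom(X)$ for the projection of $X\subseteq D\times\omega$ to $D$. A family $\A\subseteq\mathcal{P}(D\times\omega)$ is \textbf{$\W^*\times\emptyset$-MAD} if
\begin{enumerate}[label=(\arabic*)]
\item $\dom(A)\in\W$ for all $A\in\A$, and $\dom(A\cap A')\notin\W$ for distinct $A,A'\in\A$;
\item whenever $\dom(X)\in\W$, some $A\in\A$ has $\dom(X\cap A)\in\W$.
\end{enumerate}

\begin{fact}\label{fact:graphs}
The graphs of the members of an analytic $\W^*$-MED family form an infinite analytic $\W^*\times\emptyset$-MAD family.
\end{fact}
\begin{proof}
The map $f\mapsto\gr(f)$ is a continuous injection, and $\dom(\gr(f)\cap\gr(g))=\Eq(f,g)$. For (2), apply maximality to an $h$ with $(s,h(s))\in X$ for all $s\in\dom(X)$. The family is infinite because finitely many functions can be exceeded everywhere.
\end{proof}

A non-principal ultrafilter $\U$ on $\omega$ is \textbf{Ramsey} if for every decreasing sequence $\langle H_m:m\in\omega\rangle$ in $\U$ there is a set $\{k_0<k_1<\cdots\}\in\U$ with $k_{i+1}\in H_{k_i}$ for all $i$. Equivalently, $\U$ contains a homogeneous set for each coloring $[\omega]^2\to2$; see \cite{mathias}.

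\begin{fact}\label{fact:diag}
Let $\U$ be Ramsey, and let $X_t\in\U$ for each $t\in[\omega]^{<\omega}$. Then there is $K\in\U$ such that $k\in X_t$ whenever $k\in K$ and $t\subseteq K\cap k$.
\end{fact}
\begin{proof}
Apply the definition to $H_m=\bigcap\{X_t:t\subseteq m+1\}$, and discard $k_0$.
\end{proof}

\subsection{Iterated Products}

For a successor $\alpha=\beta+1<\omega_1$ put $\gamma^\alpha_n=\beta$. For a limit $\alpha<\omega_1$ fix an increasing cofinal sequence $\langle\gamma^\alpha_n:n\in\omega\rangle$ of nonzero ordinals below $\alpha$. Given a non-principal ultrafilter $\U$ on $\omega$, start with $S_0=\{\emptyset\}$ and $\U^0=\{S_0\}$, and for $\alpha\geq1$ set
\[
S_\alpha=\{n^\frown t:n\in\omega,\ t\in S_{\gamma^\alpha_n}\},\qquad
\U^\alpha=\{X\subseteq S_\alpha:\{n:X(n)\in\U^{\gamma^\alpha_n}\}\in\U\},
\]
where $X(n)=\{t:n^\frown t\in X\}$. By induction, each $\U^\alpha$ is an ultrafilter. We identify $S_1$ with $\omega$ and $S_2$ with $\omega\times\omega$.

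For $H\subseteq\omega$, let $\overline{H}^\alpha$ be the set of strictly increasing $s\in S_\alpha$ with $\ran(s)\subseteq H$. The next fact is standard; it is also \cite[Proposition~5.9]{HLZ}.

\begin{fact}\label{fact:base}
If $H\in\U$, then $\overline{H}^\alpha\in\U^\alpha$. If $\alpha=1$ or $\U$ is Ramsey, then every $X\in\U^\alpha$ contains $\overline{H}^\alpha$ for some $H\in\U$.
\end{fact}
\begin{proof}
Both statements are trivial for $\alpha\leq1$, and we proceed by induction. The section of $\overline{H}^\alpha$ at $n\in H$ is $\overline{H\setminus(n+1)}^{\gamma^\alpha_n}$, which gives the first. For the second, let $M=\{n:X(n)\in\U^{\gamma^\alpha_n}\}$, and for $n\in M$ choose $H_n\in\U$ with $\overline{H_n}^{\gamma^\alpha_n}\subseteq X(n)$. Fact \ref{fact:diag} gives $H\subseteq M$ in $\U$ with $H\setminus(n+1)\subseteq H_n$ for all $n\in H$. Then $\overline{H}^\alpha\subseteq X$.
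\end{proof}

\section{Ultrafilter Maximality}

\subsection{A $\sigma$-ideal on the Baire space}

Fix a non-principal ultrafilter $\U$ on $\omega$.

\begin{defn}
A function $h\in\bairesp$ \textbf{realizes} $C\subseteq\omega\times\omega$ if $\{k:(h(k),k)\in C\}\in\U$. A set $T\subseteq\bairesp$ is \textbf{null} if there are $C_0,C_1,\ldots\in\U^2$ such that no $h\in T$ realizes all of them.
\end{defn}

The null sets clearly form a $\sigma$-ideal. Its properness is the usual countable saturation of an ultrapower.

\begin{lem}\label{lem:proper}
The set $\bairesp$ is not null.
\end{lem}
\begin{proof}
Let $C_0,C_1,\ldots\in\U^2$, which we may assume decreasing, and choose $n_j$ with $C_j(n_j)\in\U$. Put $h(k)=n_m$ for the largest $m\leq k$ with $(n_m,k)\in C_m$, and $h(k)=0$ if there is none. If $k\geq j$ and $k\in C_j(n_j)$, then this $m$ is at least $j$, so $(h(k),k)\in C_j$. Thus $h$ realizes every $C_j$.
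\end{proof}

\begin{lem}\label{lem:step}
Let a set $H_h\in\U$ be given for each $h\in\bairesp$, and for $T\subseteq\bairesp$ put
\[
T[n,k]=\{h\in T:k\in H_h\text{ and }h(k)=n\}.
\]
If $T$ is not null, then $\{(n,k):T[n,k]\text{ is not null}\}\in\U^2$.
\end{lem}
\begin{proof}
Otherwise $C=\{(n,k):T[n,k]\text{ is null}\}\in\U^2$. If $h\in T$ realizes $C$, then $(h(k),k)\in C$ for some $k\in H_h$, so $h$ lies in one of the countably many null sets $T[n,k]$ with $(n,k)\in C$. The functions that do not realize $C$ also form a null set. Hence $T$ is null.
\end{proof}

\subsection{Fubini powers of Ramsey ultrafilters}

\begin{prop}\label{prop:two}
Let $1\leq\alpha<\omega_1$, and assume that $\alpha=1$ or $\U$ is Ramsey. Suppose that $\A$ is an infinite analytic $(\U^\alpha)^*\times\emptyset$-MAD family on $S_\alpha\times\omega$. Then there are distinct $A,A'\in\A$ and an infinite $K\subseteq\omega$ such that $\overline{K}^\alpha\subseteq\dom(A\cap A')$. If $\U$ is Ramsey, then $K$ can be taken in $\U$.
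\end{prop}
\begin{proof}
Choose distinct $B_0,B_1,\ldots\in\A$, and functions $g_n:S_\alpha\to\omega$ with $(s,g_n(s))\in B_n$ for $s\in\dom(B_n)$. For $h\in\bairesp$, apply maximality to the graph of $s\mapsto g_{h(s(0))}(s)$. By Fact \ref{fact:base}, we get $A_h\in\A$ and $H_h\in\U$ such that
\begin{equation}\label{eq:catch}
\bigl(s,g_{h(s(0))}(s)\bigr)\in A_h\quad\text{for all }s\in\overline{H_h}^\alpha.
\end{equation}
These choices need not be definable.

\begin{claim}\label{claim:split}
There is $z\in S_\alpha\times\omega$ such that neither $T_0=\{h:z\in A_h\}$ nor $T'_0=\{h:z\notin A_h\}$ is null.
\end{claim}
\begin{claimproof}{\ref{claim:split}}
Otherwise, as $S_\alpha\times\omega$ is countable, $A_h$ equals a fixed $A$ for all $h$ outside a null set. By Lemma \ref{lem:proper}, $A\in\A$. Let
\[
C=\bigl\{(n,k):\{t\in S_{\gamma^\alpha_k}:(k^\frown t,g_n(k^\frown t))\notin A\}\in\U^{\gamma^\alpha_k}\bigr\}.
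\]
If $B_n\neq A$, then $(s,g_n(s))\notin A$ for all $s$ in $\dom(B_n)\setminus\dom(A\cap B_n)\in\U^\alpha$, which gives $C(n)\in\U$. So $C\in\U^2$, and by Lemma \ref{lem:proper} some $h$ with $A_h=A$ realizes $C$. This says that $(s,g_{h(s(0))}(s))\notin A_h$ for $\U^\alpha$-many $s$, contradicting \eqref{eq:catch}.
\end{claimproof}

Fix a continuous surjection $\varphi:\bairesp\to\A$, and choose $w_h$ with $\varphi(w_h)=A_h$. Starting from $T_0$ and $T'_0$, we build two decreasing sequences of non-null sets. Given $T_j$ and $T'_j$, Lemma \ref{lem:step} shows that both $T_j[n,k]$ and $T'_j[n,k]$ are non-null for $\U^2$-many $(n,k)$. So there is $n_j$ such that
\[
X=\{k:\text{neither }T_j[n_j,k]\text{ nor }T'_j[n_j,k]\text{ is null}\}\in\U.
\]
Pick any $k_j\in X$ above $k_0,\ldots,k_{j-1}$. Since $w_h\uphar j$ takes only countably many values, there are non-null sets
\[
T_{j+1}\subseteq T_j[n_j,k_j],\qquad T'_{j+1}\subseteq T'_j[n_j,k_j],
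\]
on each of which $h\mapsto w_h\uphar j$ is constant. Let $K=\{k_j:j\in\omega\}$.

Suppose that $\U$ is Ramsey. Make every choice other than that of the $k_j$ by a fixed well-ordering. Then the set $X$ at stage $j$ depends only on $t=\{k_0,\ldots,k_{j-1}\}$. Call it $X_t$, and put $X_t=\omega$ for those $t$ that never arise. The increasing enumeration of the set given by Fact \ref{fact:diag} is a permitted sequence of choices of the $k_j$. So in this case we can arrange $K\in\U$.

Now take any $h_j\in T_j$ for $j\in\omega$. The reals $w_{h_j}$ converge, so the sets $A_{h_j}$ converge to some $A\in\A$, and $z\in A$. In the same way the sets $T'_j$ give $A'\in\A$ with $z\notin A'$. Let $s\in\overline{K}^\alpha$, say with $s(0)=k_i$. For all large $j$ we have $\ran(s)\subseteq H_{h_j}$ and $h_j(k_i)=n_i$, so $(s,g_{n_i}(s))\in A_{h_j}$ by \eqref{eq:catch}. Hence $(s,g_{n_i}(s))\in A$, and by the same argument $(s,g_{n_i}(s))\in A'$.
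\end{proof}

\begin{thm}[{\cite[Theorem~5.11 and Corollary~5.14]{HLZ}}]\label{thm:main}
For every Ramsey ultrafilter $\U$ and every $1\leq\alpha<\omega_1$, no infinite analytic family on $S_\alpha\times\omega$ is $(\U^\alpha)^*\times\emptyset$-MAD, and no analytic subset of $\omega^{S_\alpha}$ is $(\U^\alpha)^*$-MED.
\end{thm}
\begin{proof}
Given such a MAD family, Proposition \ref{prop:two} and Fact \ref{fact:base} yield distinct members $A,A'$ with $\dom(A\cap A')\in\U^\alpha$, a contradiction. The second statement follows by Fact \ref{fact:graphs}.
\end{proof}

\subsection{Finite-section productive families}

A $\Fin$-e.d.\ family $\E\subseteq\bairesp$ is \textbf{finite-section productive} if there are finite nonempty sets $M(h)\subseteq\E$, for $h\in\bairesp$, with the following property: for any $h_0,\ldots,h_{k-1}$ there are $f_i\in M(h_i)$ such that $\bigcap_{i<k}\Eq(h_i,f_i)$ is infinite.

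\begin{thm}[{\cite[Theorem~4.28 and Corollary~4.32]{HLZ}}]\label{thm:fsp}
An analytic $\Fin$-e.d.\ family $\E\subseteq\bairesp$ is not $\U^*$-MED for any non-principal ultrafilter $\U$, and it is not finite-section productive.
\end{thm}
\begin{proof}
If $\E$ were $\U^*$-MED, then Fact \ref{fact:graphs} and Proposition \ref{prop:two} with $\alpha=1$ would give two distinct members of $\E$ that agree on an infinite set.

If $M$ witnessed finite-section productivity, then any finitely many of the sets $\bigcup_{f\in M(h)}\Eq(h,f)$ would have infinite intersection. So all of them would belong to one non-principal ultrafilter $\U$. As each $M(h)$ is finite, $\E$ would be $\U^*$-MED.
\end{proof}

\subsection{Coanalytic representatives in $L$}

Here we use two classical results. Under $V=L$, the order $<_L$ on the reals has type $\omega_1$, and the relation ``$y$ codes the set of $<_L$-predecessors of $x$'' is $\sgm$ \cite[Section~5A]{moschovakis}. By Kond\^o's theorem, every $\sgm$ subset of $\bairesp$ is the injective projection of a coanalytic subset of $\bairesp\times\bairesp$ \cite[Theorem~36.14]{kechris}. The idea of storing the witness inside a member of the family comes from \cite{tornquist2} and \cite[Theorem~6.2]{HLSZ}.

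\begin{thm}[{cf.\ \cite[Theorem~5.18]{HLZ}}]\label{thm:L}
Assume $V=L$. Then there is a $\sgm$ Ramsey ultrafilter, and every non-principal $\sgm$ ultrafilter $\U$ on $\omega$ has a coanalytic $\U^*$-MED family in $\bairesp$.
\end{thm}
\begin{proof}
The first statement is well known. For each $c:[\omega]^2\to2$, let $H_c$ be the $<_L$-least infinite $c$-homogeneous set that is almost contained in $H_d$ for all $d<_Lc$. The sets that almost contain some $H_c$ form a Ramsey ultrafilter. Membership in it is witnessed by a countable initial segment of the recursion, together with codes for the $<_L$-predecessors of the colorings and sets occurring there. So it is $\sgm$.

Let $\U$ be a non-principal $\sgm$ ultrafilter. The set
\[
T=\{f\in\bairesp:\forall g<_Lf\ \ \omega\setminus\Eq(f,g)\in\U\}
\]
is $\sgm$ and has exactly one member in each class of $\bairesp/\U$. Let $F\subseteq\bairesp\times\bairesp$ be coanalytic and project injectively onto $T$. Fix an infinite $N\notin\U$. Let $\theta(f,y)$ agree with $f$ off $N$, and interleave $f\uphar N$ and $y$ on $N$. Then $\theta$ is a homeomorphism of $\bairesp\times\bairesp$ onto $\bairesp$, and $\theta(f,y)$ lies in the class of $f$. So $\theta''F$ is a coanalytic $\U^*$-MED family.
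\end{proof}

\section{Definable Productive Families}

\subsection{Productivity and uniform properties of ideals}

In this section $\J$ is a proper Borel ideal on $\omega$ containing $\Fin$. Write $B\subseteq_\J Y$ for $B\setminus Y\in\J$, and say that $B$ \textbf{decides} $Y$ if $B\subseteq_\J Y$ or $B\cap Y\in\J$. Write $f\equiv_Bg$ for $B\subseteq_\J\Eq(f,g)$, and $f\perp_Bg$ for $B\cap\Eq(f,g)\in\J$. Then $\equiv_B$ is an equivalence relation, and $\perp_B$ is invariant under it.

\begin{defn}[\cite{HLZ,schembecker}]
A $\J$-e.d.\ family $\E\subseteq\bairesp$ is \textbf{$\omega$-centered productive} if for every sequence $\langle h_i:i\in\omega\rangle$ in $\bairesp$ there are $B\in\J^+$ and $f_i\in\E$ with $h_i\equiv_Bf_i$ for all $i$. It is \textbf{finitely productive} if this holds for every finite sequence. In either case $\E$ is $\J$-MED.
\end{defn}

\begin{defn}[\cite{HLSZ}]
The ideal $\J$ is \textbf{uniformly weakly $P^+$} if a Borel map $\Psi$ sends each decreasing sequence $\langle A_m:m\in\omega\rangle$ in $\J^+$ to some $B\in\J^+$ with $B\subseteq_\J A_m$ for all $m$.

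A coloring $c:[\omega]^2\to2$ is \textbf{subadditive} if, for $m<n<k$, $c\{m,k\}=c\{n,k\}=0$ implies $c\{m,n\}=0$. The ideal $\J$ is \textbf{uniformly weakly Ramsey} if a Borel map $\Phi$ sends each $A\in\J^+$ and subadditive $c$ to a positive $H\subseteq A$ that either is $0$-homogeneous or has no positive $0$-homogeneous subset.
\end{defn}

Ideals of class $F_\sigma$ and the ideals $\Fin^\alpha$ have both properties \cite{HLSZ}. Further examples are given in \cite{HZZ}.

\subsection{The construction}

As in \cite{HS,schrittesser,HLSZ,schembecker,HLZ}, we overwrite eventually different codes on almost disjoint sets. Two changes make the proof shorter. The codes are binary, so in the weakly $P^+$ case it is enough to let the binary digits of each function converge. Each sequence also owns infinitely many codes, which are shifted to make room for new functions. This removes the need to choose fresh codes.

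We treat two cases together. In case (P), $\J$ is uniformly weakly $P^+$ and $Q=(\bairesp)^\omega$. In case (R), $\J$ is uniformly weakly Ramsey and $Q=\bigsqcup_{1\leq k<\omega}(\bairesp)^k$. For $p\in2^\omega$ put
\[
e_p(n)=\sum_{m<n}p(m)2^m.
\]
These functions are pairwise eventually different. Fix a Borel bijection $Q\times\omega\to2^\omega$, and write $e_{q,j}$ for $e_p$ when $p$ is the image of $(q,j)$.

\begin{lem}\label{lem:supports}
One can assign to each $q=\langle h_i\rangle_i\in Q$, in a Borel way, a set $B(q)\in\J^+$ and reals $x_i\in2^\omega$ such that
\begin{enumerate}[label=(\arabic*),font=\upshape]
\item $B(q)\cap B(r)$ is finite for $q\neq r$;
\item $h_i\perp_{B(q)}e_p$ for all $i$ and all $p\neq x_i$;
\item $B(q)$ decides all the sets $\Eq(h_i,e_{x_i})$ and $\Eq(h_i,h_j)$.
\end{enumerate}
\end{lem}
\begin{proof}
By the Jalali-Naini--Talagrand theorem \cite[Th\'eor\`eme~21]{talagrand}, there is a partition of $\omega$ into finite sets $I_m$ such that every union of infinitely many of them is positive. The sets $A(q)=\bigcup_nI_{2^n+e_{q,0}(n)}$ are positive, and they are almost disjoint because $e_{q,0}(n)<2^n$. We take $B(q)\subseteq A(q)$, which gives (1).

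Given $A\in\J^+$ and sets $Y_0,Y_1,\ldots$, put $A_0=A$. Let $A_{m+1}$ be $A_m\cap Y_m$ if this is positive, and $A_m\setminus Y_m$ otherwise. Then $A_m$ decides $Y_0,\ldots,Y_{m-1}$, and in case (P) the positive set $A\cap\Psi(\langle A_m\rangle_m)$ decides every $Y_m$. These operations are Borel. So once (2) holds on a positive $A'\subseteq A(q)$, we get (3) by shrinking $A'$.

In case (P), let $A'$ decide all the sets $Y_{i,m}=\{n:\text{digit $m$ of $h_i(n)$ in base $2$ is }1\}$. Put $x_i(m)=1$ exactly when $A'\subseteq_\J Y_{i,m}$. Suppose $p(m)\neq x_i(m)$. For each $n>m$ in $\Eq(h_i,e_p)$, digit $m$ of $h_i(n)$ is $p(m)$, and the set of $n\in A'$ with this digit is in $\J$. This gives (2).

In case (R), put $c_i\{m,n\}=0$ if $m,n\in\Eq(h_i,e_p)$ for some $p$. This coloring is subadditive, since $e_p(k)$ determines $p\uphar k$. Starting with $A(q)$, for each of the finitely many $i$ replace the current set $A$ by $H=\Phi(A,c_i)$. If $H$ is $0$-homogeneous, then $H\subseteq\Eq(h_i,e_x)$ for a unique $x$, and we put $x_i=x$. Otherwise the $0$-homogeneous sets $H\cap\Eq(h_i,e_p)$ all belong to $\J$, and we put $x_i=0$. Again (2) holds.
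\end{proof}

\begin{thm}[{\cite[Theorem~4.18 and Remark~4.20]{HLZ}}]\label{thm:borel}
If $\J$ is uniformly weakly $P^+$, then $\bairesp$ contains a Borel $\omega$-centered productive $\J$-MED family. If $\J$ is uniformly weakly Ramsey, then $\bairesp$ contains a Borel finitely productive one.
\end{thm}
\begin{proof}
Fix $q=\langle h_i\rangle_i\in Q$ and put $B=B(q)$. By Lemma \ref{lem:supports}, either $h_i\equiv_Be_{x_i}$, or $h_i\perp_Be_p$ for every $p$. In the list
\[
e_{q,0},\ h_0,\ e_{q,1},\ h_1,\ \ldots
\]
(which ends with codes alone if $q$ is finite), delete each $h_i$ that is $\equiv_B$-equivalent to $e_{x_i}$ or to an earlier $h_j$. Call the remaining terms $u_{q,0},u_{q,1},\ldots$. By Lemma \ref{lem:supports}(2) and (3), the functions
\begin{equation}\label{eq:list}
u_{q,j}\quad(j\in\omega),\qquad e_{r,l}\quad(r\neq q,\ l\in\omega)
\end{equation}
are pairwise $\perp_B$, and each $h_i$ is $\equiv_B$-equivalent to one of them.

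Let $f_{q,j}$ equal $u_{q,j}$ on $B(q)$ and $e_{q,j}$ elsewhere, and put $\E=\{f_{q,j}:(q,j)\in Q\times\omega\}$. By Lemma \ref{lem:supports}(1), for $r\neq q$ the function $f_{r,l}$ agrees with $e_{r,l}$ at all but finitely many points of $B(q)$. So on $B(q)$, up to finite changes, the members of $\E$ are exactly the functions \eqref{eq:list}. In particular, each $h_i$ is $\equiv_{B(q)}$-equivalent to a member of $\E$.

It also follows that for $(q,j)\neq(r,l)$, the set $\Eq(f_{q,j},f_{r,l})$ meets both $B(q)$ and $B(r)$ in members of $\J$. Outside $B(q)\cup B(r)$ it is finite. So $\E$ is $\J$-e.d. Finally, $(q,j)\mapsto f_{q,j}$ is a Borel injection, so its range $\E$ is Borel by the Lusin--Souslin theorem \cite[Theorem~15.1]{kechris}.
\end{proof}

\section{Questions}

For an arbitrary non-principal $\U$, the proof of Proposition \ref{prop:two} turns an analytic $\U^*$-MED family into a tree of increasing sequences whose successor sets lie in $\U$ and whose branches have ranges in $\U^*$. Such trees exist whenever $\U$ is not Ramsey, so this alone gives no contradiction. The following question of He, Luo and Zhang is therefore not settled here.

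\begin{qst}[\cite{HLZ}]
Can the ultrapower $\bairesp/\U$ have an analytic set of representatives when $\U$ is a $P$-point?
\end{qst}

\begin{thebibliography}{99}

\bibitem{blass} A. Blass, \emph{Selective ultrafilters and homogeneity}, Ann. Pure Appl. Logic 38 (1988), 215--255.

\bibitem{HLSZ} J. He, J. Luo, D. Schrittesser and H. Zhang, \emph{Maximal eventually different families for uniformly weak Ramsey ideals}, arXiv:2412.18987.

\bibitem{HLZ} J. He, J. Luo and H. Zhang, \emph{Van Douwen families, productivity and ultrafilter maximality}, arXiv preprint, October 2026.

\bibitem{HZZ} J. He, Y. Zhou and J. Zhuang, \emph{Closed maximal eventually different families for $\boldsymbol{\Sigma}^0_3$ and weakly Farah ideals}, arXiv:2610.28275.

\bibitem{HS} H. Horowitz and S. Shelah, \emph{A Borel maximal eventually different family}, Ann. Pure Appl. Logic 175 (2024), 103334.

\bibitem{kechris} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

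\bibitem{mathias} A. R. D. Mathias, \emph{Happy families}, Ann. Math. Logic 12 (1977), 59--111.

\bibitem{miller} A. W. Miller, \emph{Hechler and Laver trees}, arXiv:1204.5198.

\bibitem{moschovakis} Y. N. Moschovakis, \emph{Descriptive Set Theory}, 2nd ed., American Mathematical Society, 2009.

\bibitem{raghavan} D. Raghavan, \emph{There is a Van Douwen MAD family}, Trans. Amer. Math. Soc. 362 (2010), 5879--5891.

\bibitem{schembecker} L. Schembecker, \emph{Productivity of maximal eventually different families}, arXiv:2606.18137.

\bibitem{schrittesser} D. Schrittesser, \emph{On Horowitz and Shelah's Borel maximal eventually different family}, arXiv:1703.01806.

\bibitem{ST} D. Schrittesser and A. T\"ornquist, \emph{The Ramsey property implies no mad families}, arXiv:1904.05824.

\bibitem{talagrand} M. Talagrand, \emph{Compacts de fonctions mesurables et filtres non mesurables}, Studia Math. 67 (1980), 13--43.

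\bibitem{todorcevic} S. Todorcevic, \emph{Analytic gaps}, Fund. Math. 150 (1996), 55--66.

\bibitem{tornquist2} A. T\"ornquist, \emph{$\Sigma^1_2$ and $\Pi^1_1$ mad families}, J. Symb. Log. 78 (2013), 1181--1182.

\bibitem{tornquist} A. T\"ornquist, \emph{Definability and almost disjoint families}, Adv. Math. 330 (2018), 61--73.

\end{thebibliography}

\end{document}
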